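\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Analyticity of the Fleming--Viot semigroup]{A short proof of the analyticity of the Fleming--Viot semigroup on the canonical simplex of $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self--contained proof of a theorem of Albanese and Mangino: the neutral Fleming--Viot operator generates a compact, bounded analytic semigroup of angle $\pi/2$ on $C(S_d)$. Functions on the simplex $S_d$ are extended along rays to the orthant of $\R^{d+1}$, where the heat kernel is an explicit product. The argument treats all dimensions and all strictly positive continuous multiples of the operator at once.
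\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns the degenerate elliptic operator
\begin{equation}\label{e.operator}
\cA_du(x)=\frac12\sum_{i,j=1}^dx_i(\delta_{ij}-x_j)\partial_i\partial_ju(x)
\end{equation}
on the simplex $S_d=\{x\in\R^d\mid x_1,\dots,x_d\geq0,\ x_1+\dots+x_d\leq1\}$, together with its multiples $m\cA_d$ by strictly positive continuous functions $m$. In population genetics, \eqref{e.operator} describes the frequencies of $d+1$ types under random sampling alone; it is the basic example of a Wright--Fisher or Fleming--Viot generator, \cite{EK}. Ellipticity is lost on the whole boundary of $S_d$, and this boundary has corners, so the usual regularity theory is not available.

For $d=1$, the analyticity of the corresponding semigroup in the supremum norm was obtained in \cite{Met,CM}. For arbitrary $d$, the starting point is the following generation result. We include its short proof in \S3.1.

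\begin{theorem}[Ethier \cite{E}, Dorroh \cite{Do}]\label{t.generation}
The operator $(\cA_d,C^2(S_d))$ is closable in $C(S_d)$, and the polynomials form a core for its closure $(\cA_d,D(\cA_d))$. For every strictly positive $m\in C(S_d)$, the operator $(m\cA_d,D(\cA_d))$ generates a contractive $C_0$--semigroup.
\end{theorem}

Albanese and Mangino \cite{AM} showed that this semigroup is compact and analytic of angle $\pi/2$, and bounded analytic if $m=1$. Their proof is an induction on $d$ which starts from the one--dimensional theorem. At each step, weighted gradient estimates are passed through tensor products and two charts, and local resolvents are glued by partitions of unity. Operators with drift were studied afterwards in \cite{AM1,AM2,AM3}. Epstein and Mazzeo \cite{EM} treat a much larger class of operators in anisotropic H\"older spaces, by a parametrix construction and an induction on the codimension of the corners.

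Our aim is to prove the results of \cite{AM}, stated below as Theorems \ref{t.m} and \ref{t.main}, without induction, charts, partitions of unity or gradient estimates. The one--dimensional theorem is not assumed. We use instead the operator $L=\sum_{i=0}^dy_i\partial_i^2$ on $[0,\infty)^{d+1}$. In the coordinates $r=y_0+\dots+y_d$ and $\omega=y/r$ it reads
\begin{equation}\label{e.polar}
L=r\,\partial_r^2+\frac2r\,\cA_d ,
\end{equation}
where $\cA_d$ acts on $\omega$. There is no mixed term in \eqref{e.polar}, so a cut--off in $r$ produces no derivatives in $\omega$. The resolvent kernel of $L$ is easy to estimate, and it concentrates at its pole as $|\lambda|\to\infty$. Hence the two variable factors $1/r$ and $m(\omega)$ can be frozen together, at one point where $|u|$ is maximal.

The ingredients are known. Formula \eqref{e.polar} is the infinitesimal form of the skew--product relation between squared Bessel processes and Wright--Fisher diffusions; see Warren and Yor \cite{WY} for $d=1$ and Pal \cite{Pal} for general $d$. The heat kernel of $x\partial_x^2$ goes back to Feller \cite{F}. It is the model kernel of \cite{EM1,EM,AM1}, and \cite{EM} uses it, and its products, for complex times. Freezing coefficients to obtain resolvent bounds in the supremum norm is classical, cf.\ \cite{St}, and so is the triangular action of $\cA_d$ on polynomials, \cite{S}. Our contribution is to use \eqref{e.polar} to carry the resolvent estimate from the orthant to the simplex in a single step.

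In \S2 we estimate the resolvent kernel of $L$. In \S3 we pass to the simplex and prove the main results.

\subsection{Notation}
Functions are complex--valued, $\|\cdot\|$ is the norm of $C(S_d)$, and $\Sigma_\theta=\{\lambda\in\C\setminus\{0\}\mid|\arg\lambda|<\theta\}$. We set
\[
E=[0,\infty)^{d+1},\qquad r=r(y)=y_0+\dots+y_d,\qquad \omega=y/r,
\]
and we identify $S_d$ with $\{y\in E\mid r(y)=1\}$ by adding the coordinate $x_0=1-x_1-\dots-x_d$. We write $\nu_1$ for the sum of the Lebesgue measure on $[0,\infty)$ and the unit mass at $0$, and $\nu$ for the product measure $\nu_1\otimes\dots\otimes\nu_1$ on $E$.

Our terminology for semigroups is that of \cite{EN}. We use the following standard facts.
\begin{itemize}
\item[(a)] If $A$ is densely defined and dissipative and $I-A$ has dense range, then $A$ is closable and its closure generates a contractive $C_0$--semigroup, \cite[Theorem II.3.15]{EN}.
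\item[(b)] If $A$ is a generator, $\pi/2<\theta<\pi$, $\Sigma_\theta\subseteq\rho(A)$ and $\lambda R(\lambda,A)$ is bounded on $\Sigma_\theta$, then the semigroup is bounded analytic of angle $\theta-\pi/2$, \cite[Section II.4.a]{EN}.
\item[(c)] If $A$ has compact resolvent, then every spectral value is an eigenvalue and a pole of the resolvent, \cite[Corollary IV.1.19]{EN}. If $A$ also generates an analytic semigroup, this semigroup is compact, \cite[Theorem II.4.29]{EN}.
\end{itemize}

\section{The operator on the orthant.}

\subsection{Auxiliary results}
Let $g(s)=\sum_{k\geq0}\frac{s^k}{k!\,(k+1)!}$. For $\re z>0$ and $x\geq0$ define
\[
p_z(x,0)=e^{-x/z},\qquad p_z(x,y)=\frac{x}{z^2}\,e^{-(x+y)/z}\,g\Big(\frac{xy}{z^2}\Big)\quad(y>0).
\]

\begin{lemma}\label{l.kernel}
Let $\re z>0$ and $x\geq0$, and define $t>0$ by $1/t=\re(1/z)$.

(1) $|p_z(x,y)|\leq(\cos\arg z)^{-2}\,p_t(x,y)$ for every $y\geq0$.

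(2) For every $\xi\in\R$,
\[
\int e^{\ii\xi y}p_z(x,y)\,d\nu_1(y)=\exp\Big(\frac{\ii\xi x}{1-\ii\xi z}\Big).
\]

(3) $p_t(x,\cdot)\,\nu_1$ is a probability measure with mean $x$ and variance $2tx$.
\end{lemma}

\begin{proof}
(1) Poisson's formula for the Bessel function $I_1$ states that
\[
g(w^2)=\frac2\pi\int_{-1}^1e^{2ws}\sqrt{1-s^2}\,ds,\quad w\in\C.
\]
(Expand the exponential and use $\frac2\pi\int_{-1}^1s^{2k}\sqrt{1-s^2}\,ds=\frac{(2k)!}{4^kk!(k+1)!}$.) Hence $|g(w^2)|\leq g((\re w)^2)$. Take $w=\sqrt{xy}/z$, and note that $|e^{-(x+y)/z}|=e^{-(x+y)/t}$ and $|z|=t\cos\arg z$.

(2) We integrate the series term by term, which is allowed since $\re(1/z)>0$. As $\int_0^\infty y^{k}e^{-ay}dy=k!\,a^{-k-1}$ for $\re a>0$, the integral equals
\[
e^{-x/z}\Big(1+\sum_{k\geq0}\frac{1}{(k+1)!}\Big(\frac{x}{z^2(1/z-\ii\xi)}\Big)^{k+1}\Big)
=\exp\Big(-\frac xz+\frac{x}{z(1-\ii\xi z)}\Big),
\]
as claimed.

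(3) We have $p_t\geq0$, and by (2) its Fourier transform is the smooth function $\exp(\ii\xi x-tx\xi^2+O(\xi^3))$.
\end{proof}

\subsection{Consequences for the operator $L$}
For $x,y\in E$ set
\[
P_z(x,y)=\prod_{j=0}^dp_z(x_j,y_j).
\]
Given $\lambda=|\lambda|e^{2\ii\varphi}\neq0$ with $|\varphi|<\pi/2$, put $c=\cos\varphi$. Let $\gamma$ be the ray $z=cte^{-\ii\varphi}$, $0<t<\infty$, and define
\[
G_\lambda(x,y)=\int_\gamma e^{-\lambda z}P_z(x,y)\,dz .
\]
On $\gamma$ we have $\re(1/z)=1/t$ and $\re(\lambda z)=c^2|\lambda|t$. So Lemma \ref{l.kernel}(1) gives
\begin{equation}\label{e.domination}
\int_\gamma|e^{-\lambda z}P_z(x,y)|\,|dz|\leq c^{-2d-1}\int_0^\infty e^{-c^2|\lambda|t}P_t(x,y)\,dt .
\end{equation}
The right--hand side is $\nu$--integrable in $y$, so $G_\lambda(x,\cdot)\in L^1(\nu)$.

\begin{prop}\label{p.orthant}
Let $0<\theta<\pi$ and $M=2(\cos\frac\theta2)^{-2d-5}$. The following hold for $x\in S_d$ and $\lambda\in\Sigma_\theta$.

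(1) $\displaystyle\int|G_\lambda(x,y)|\,d\nu(y)\leq\frac M{|\lambda|}$ and $\displaystyle\int|y-x|^2|G_\lambda(x,y)|\,d\nu(y)\leq\frac M{|\lambda|^2}$.

(2) For every $F\in C_c^\infty(\R^{d+1})$,
\begin{equation}\label{e.green}
F(x)=\int G_\lambda(x,y)\,(\lambda F-LF)(y)\,d\nu(y).
\end{equation}

(3) The map $x\mapsto G_1(x,\cdot)$ is continuous from $S_d$ into $L^1(\nu)$.
\end{prop}

\begin{proof}
(1) By Lemma \ref{l.kernel}(3) we have $\int P_t(x,y)\,d\nu(y)=1$ and $\int|y-x|^2P_t(x,y)\,d\nu(y)=2t\,r(x)=2t$. Insert these in \eqref{e.domination}.

(2) Let $e_\xi(y)=e^{\ii\xi\cdot y}$, so that $Le_\xi=-\sum_j\xi_j^2y_je_\xi$. By Lemma \ref{l.kernel}(2),
\[
h(z,\xi):=\int P_z(x,\cdot)\,e_\xi\,d\nu=\exp\Big(\sum_{j=0}^d\frac{\ii\xi_jx_j}{1-\ii\xi_jz}\Big).
\]
Differentiating under the integral with respect to $\xi$, we find
\[
\int P_z(x,\cdot)\,Le_\xi\,d\nu=\ii\sum_{j=0}^d\xi_j^2\,\partial_{\xi_j}h=-\sum_{j=0}^d\frac{\xi_j^2x_j}{(1-\ii\xi_jz)^2}\,h=\partial_zh .
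\]
On $\gamma$ we have $|h|\leq c^{-2d-2}$. Therefore
\[
\int G_\lambda(x,\cdot)\,(\lambda e_\xi-Le_\xi)\,d\nu=-\int_\gamma\partial_z\big(e^{-\lambda z}h\big)\,dz=h(0,\xi)=e_\xi(x).
\]
Thus \eqref{e.green} holds for each $e_\xi$. Every $F\in C_c^\infty(\R^{d+1})$ has the form $\int a(\xi)e_\xi\,d\xi$ with $a$ rapidly decreasing, and \eqref{e.green} follows by integration in $\xi$. Both uses of Fubini's theorem are justified by $|Le_\xi|\leq|\xi|^2r$ on $E$, since the right--hand side of \eqref{e.domination} has finite second moments.

(3) The probability densities $P_t(x,\cdot)$ depend continuously on $x$ at each point $y$. By Scheff\'e's lemma they depend continuously on $x$ in $L^1(\nu)$. Now apply dominated convergence to $G_1=\int_0^\infty e^{-t}P_t\,dt$.
\end{proof}

\section{The operator on the simplex.}

\subsection{Extension along rays}
Fix $\chi\in C_c^\infty((\frac12,2))$ with $0\leq\chi\leq1$ and $\chi(1)=1$. To each polynomial $u$ on $S_d$ we associate the function
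\begin{equation}\label{e.lift}
F(y)=\chi(r)\,u(\omega),
\end{equation}
which is smooth on $\R^{d+1}$ and equals $u$ on $S_d$. On $E$ it vanishes outside the compact set $K=\{y\in E\mid\frac12\leq r\leq2\}$. Multiplying $F$ by a test function equal to $1$ near $K$ changes neither $F$ nor $LF$ on $E$. So \eqref{e.green} applies to $F$.

\begin{lemma}\label{l.polar}
Let $u$ be a polynomial on $S_d$ and let $F$ be given by \eqref{e.lift}. Then
\begin{align}
2\cA_du&=\sum_{0\leq i<j\leq d}x_ix_j(\partial_i-\partial_j)^2u &&\text{on }S_d,\label{e.edges}\\
LF&=\frac{2\chi(r)}{r}\,(\cA_du)(\omega)+r\chi''(r)\,u(\omega) &&\text{on }K.\label{e.LF}
\end{align}
\end{lemma}

\begin{proof}
Expanding the squares, we have at the points of $S_d$
\begin{equation}\label{e.expand}
\sum_{0\leq i<j\leq d}y_iy_j(\partial_i-\partial_j)^2=L-\sum_{i,j=0}^dy_iy_j\partial_i\partial_j .
\end{equation}
The left--hand side differentiates only along the hyperplane $r=1$, so it may be computed with any smooth extension of $u$ from this hyperplane. The extension independent of $y_0$ gives \eqref{e.edges}.

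Next take the extension $U(y)=u(\omega)$. It is homogeneous of degree $0$, so $\sum_iy_i\partial_iU=0$ and $\sum_{i,j}y_iy_j\partial_i\partial_jU=0$. By \eqref{e.edges} and \eqref{e.expand}, $LU=2\cA_du$ on $S_d$. Since $LU$ is homogeneous of degree $-1$, we get $LU=\frac2r(\cA_du)(\omega)$. Finally,
\[
LF=\chi\,LU+2\chi'\sum_{i=0}^dy_i\partial_iU+r\chi''U,
\]
and the middle term vanishes.
\end{proof}

For a monomial in $x_1,\dots,x_d$ of degree $k$, formula \eqref{e.operator} gives
\[
\cA_dx^\alpha=-\tfrac{k(k-1)}2x^\alpha+\text{terms of lower degree}.
\]
So $\cA_d$ is triangular, with diagonal entries $0,-1,-3,\dots$, and
\begin{equation}\label{e.onto}
\lambda-\cA_d\ \text{ maps the polynomials onto themselves if }\lambda\notin(-\infty,-1]\cup\{0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.generation}]
Polynomials are dense in $C^2(S_d)$: dilate about an interior point and apply the Weierstrass theorem with derivatives. So it suffices to consider $\cA_d$ on polynomials.

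Let $u$ be a polynomial, multiplied by a unimodular constant so that $u(x)=\|u\|$ for some $x\in S_d$. If $x_ix_j>0$, then $x$ is an interior point of a segment in $S_d$ with direction $\partial_i-\partial_j$, and so $\re(\partial_i-\partial_j)^2u(x)\leq0$. By \eqref{e.edges}, $\re\cA_du(x)\leq0$. Hence $m\cA_d$ is dissipative for every strictly positive $m\in C(S_d)$. The case $m=1$ now follows from \eqref{e.onto} and fact (a).

For general $m$, put $m_s=1-s+sm$, $0\leq s\leq1$. Dissipativity gives $\|u\|\leq\|u-m_s\cA_du\|$ on $D(\cA_d)$, and therefore
\[
\|u\|+\|\cA_du\|\leq C\|u-m_s\cA_du\|
\]
with $C$ independent of $s$. By the method of continuity \cite[Theorem 5.2]{GT}, the surjectivity of $I-m_s\cA_d\colon D(\cA_d)\to C(S_d)$ passes from $s=0$ to $s=1$. Apply (a) again.
\end{proof}

\subsection{The resolvent estimate}

\begin{prop}\label{p.estimate}
Let $m\in C(S_d)$ be strictly positive.

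(1) For each $0<\theta<\pi$ there are $C,l>0$ such that
\[
|\lambda|\,\|u\|\leq C\|\lambda u-m\cA_du\|,\qquad u\in D(\cA_d),\ \lambda\in\Sigma_\theta,\ |\lambda|\geq l.
\]

(2) The operator $(m\cA_d,D(\cA_d))$ has compact resolvent.
\end{prop}

\begin{proof}
(1) The function $b(y)=2/(r\,m(\omega))$ is continuous on $K$, and $b_0\leq b\leq b_1$ for some constants $b_0,b_1>0$. By uniform continuity, for each $\ve>0$ there is $C_\ve$ such that
\[
|b(x)-b(y)|\leq\ve+C_\ve|y-x|^2,\quad x,y\in K.
\]
We may assume that $u$ is a polynomial. Set $f=\lambda u-m\cA_du$, choose $x\in S_d$ with $|u(x)|=\|u\|$, and put $\mu=b(x)\lambda\in\Sigma_\theta$. By \eqref{e.LF}, the function $F$ in \eqref{e.lift} satisfies, for $y\in K$,
\[
(\mu F-LF)(y)=\lambda\chi(r)\big(b(x)-b(y)\big)u(\omega)+\chi(r)b(y)f(\omega)-r\chi''(r)u(\omega).
\]
Consequently, on the whole of $E$,
\[
|\mu F-LF|\leq|\lambda|\big(\ve+C_\ve|y-x|^2\big)\|u\|+b_1\|f\|+2\|\chi''\|_\infty\|u\| .
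\]
We insert this in \eqref{e.green}, with $\mu$ in place of $\lambda$. Since $|F(x)|=\|u\|$ and $|\mu|\geq b_0|\lambda|$, Proposition \ref{p.orthant}(1) yields
\[
\|u\|\leq\frac M{b_0}\Big(\ve+\frac{C_\ve}{b_0|\lambda|}+\frac{2\|\chi''\|_\infty}{|\lambda|}\Big)\|u\|+\frac{Mb_1}{b_0|\lambda|}\|f\| .
\]
Take $\ve=b_0/(4M)$. Then the coefficient of $\|u\|$ on the right is at most $1/2$ for all large $|\lambda|$, and (1) follows.

(2) By \eqref{e.LF}, $\sup_E|F-LF|\leq C(\|u\|+\|\cA_du\|)$. So \eqref{e.green} with $\lambda=1$ gives, for $x,x'\in S_d$,
\[
|u(x)-u(x')|\leq C\big(\|u\|+\|\cA_du\|\big)\,\|G_1(x,\cdot)-G_1(x',\cdot)\|_{L^1(\nu)} .
\]
This inequality extends from polynomials to $D(\cA_d)$. By Proposition \ref{p.orthant}(3) and the Ascoli--Arzel\`a theorem, $D(\cA_d)$ with the graph norm embeds compactly in $C(S_d)$. The graph norms of $\cA_d$ and $m\cA_d$ are equivalent, which proves (2).
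\end{proof}

\subsection{The main results}

\begin{theorem}\label{t.m}
For every $d\geq1$ and every strictly positive $m\in C(S_d)$, the $C_0$--semigroup generated by $(m\cA_d,D(\cA_d))$ on $C(S_d)$ is contractive, compact and analytic of angle $\pi/2$.
\end{theorem}

\begin{proof}
Contractivity is part of Theorem \ref{t.generation}. Fix $\pi/2<\theta<\pi$. By Proposition \ref{p.estimate}(2) and fact (c), the spectrum of $m\cA_d$ consists of eigenvalues. By Proposition \ref{p.estimate}(1), no $\lambda\in\Sigma_\theta$ with $|\lambda|\geq l$ is an eigenvalue, and
\begin{equation}\label{e.sector}
\|R(\lambda,m\cA_d)\|\leq C/|\lambda|,\qquad\lambda\in\Sigma_\theta,\ |\lambda|\geq l.
\end{equation}
Let $w=l/\sin\theta$. If $\lambda\in\Sigma_\theta$, then $\lambda+w\in\Sigma_\theta$ and $|\lambda+w|\geq\max\{|\lambda|,w\}\sin\theta$. Hence (b) applies to $m\cA_d-w$, and the semigroup is analytic of angle $\theta-\pi/2$. Since $\theta$ is arbitrary, it is analytic of angle $\pi/2$. It is compact by (c).
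\end{proof}

\begin{theorem}\label{t.main}
For every $d\geq1$, the closure of $(\cA_d,C^2(S_d))$ is the generator of a compact, bounded analytic $C_0$--semigroup of angle $\pi/2$ on $C(S_d)$.
\end{theorem}

\begin{proof}
Only boundedness in sectors remains to be shown. Let $\lambda\notin(-\infty,-1]\cup\{0\}$. The operator
\[
(\lambda-\cA_d)R(1,\cA_d)=I+(\lambda-1)R(1,\cA_d)
\]
is a compact perturbation of the identity, and it has dense range by \eqref{e.onto}. By the Fredholm alternative it is invertible, so $\lambda\in\rho(\cA_d)$.

By (c), the resolvent has at worst a pole at $0$. This pole is simple, because $\|\lambda R(\lambda,\cA_d)\|\leq1$ for $\lambda>0$. Thus $\lambda R(\lambda,\cA_d)$ extends holomorphically to $\C\setminus(-\infty,-1]$. In particular, for each $\theta<\pi$ it is bounded on $\{\lambda\in\Sigma_\theta\mid|\lambda|\leq l\}$. Together with \eqref{e.sector}, this shows that it is bounded on $\Sigma_\theta$, and (b) concludes the proof.
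\end{proof}

\begin{remark}\rm
The induction in the arXiv version of \cite{AM} carries the auxiliary estimate $\|\sqrt{x_i(1-x_i)}\,\partial_iR(\lambda,\cA_d)f\|\leq C|\lambda|^{-1/2}\|f\|$ for large $|\lambda|$ (Hypotheses 3.1(2) there). For $d\geq2$ this estimate fails as stated, because the weight does not vanish on the face $x_0=0$. Indeed, if $u=(x_1+x_2)^k$ with $k\geq2$, then $\|ku-\cA_du\|\leq3k/2$, whereas $\sqrt{x_1(1-x_1)}\,\partial_1u=k/2$ where $x_1=x_2=1/2$. The proof given above uses no estimate of this kind.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} A.A. Albanese, E.M. Mangino, \textit{Analyticity of a class of degenerate evolution equations on the canonical simplex of $\R^d$ arising from Fleming--Viot processes}, J. Math. Anal. Appl. \textbf{379} (2011), 401--424; arXiv:1002.3062.

\bibitem{AM1} A.A. Albanese, E.M. Mangino, \textit{One-dimensional degenerate diffusion operators}, arXiv:1301.5447.

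\bibitem{AM2} A.A. Albanese, E.M. Mangino, \textit{Analyticity for some degenerate evolution equations defined on domains with corners}, arXiv:1301.5449.

\bibitem{AM3} A.A. Albanese, E.M. Mangino, \textit{On the sectoriality of a class of degenerate elliptic operators arising in population genetics}, J. Evol. Equ. \textbf{15} (2015), 131--144.

\bibitem{CM} M. Campiti, G. Metafune, \textit{Ventcel's boundary conditions and analytic semigroups}, Arch. Math. \textbf{70} (1998), 377--390.

\bibitem{Do} J.R. Dorroh, \textit{Contraction semi-groups in a function space}, Pacific J. Math. \textbf{19} (1966), 35--38.

\bibitem{EN} K.-J. Engel, R. Nagel, \textit{One-Parameter Semigroups for Linear Evolution Equations}, Graduate Texts in Math. 194, Springer, 2000.

\bibitem{EM1} C.L. Epstein, R. Mazzeo, \textit{Wright--Fisher diffusion in one dimension}, SIAM J. Math. Anal. \textbf{42} (2010), 568--608; arXiv:0907.3881.

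\bibitem{EM} C.L. Epstein, R. Mazzeo, \textit{Degenerate Diffusion Operators Arising in Population Biology}, Ann. of Math. Studies 185, Princeton Univ. Press, 2013; arXiv:1110.0032.

\bibitem{E} S.N. Ethier, \textit{A class of degenerate diffusion processes occurring in population genetics}, Comm. Pure Appl. Math. \textbf{29} (1976), 483--493.

\bibitem{EK} S.N. Ethier, T.G. Kurtz, \textit{Fleming--Viot processes in population genetics}, SIAM J. Control Optim. \textbf{31} (1993), 345--386.

\bibitem{F} W. Feller, \textit{Two singular diffusion problems}, Ann. of Math. \textbf{54} (1951), 173--182.

\bibitem{GT} D. Gilbarg, N.S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Met} G. Metafune, \textit{Analyticity for some degenerate one-dimensional evolution equations}, Studia Math. \textbf{127} (1998), 251--276.

\bibitem{Pal} S. Pal, \textit{Analysis of market weights under volatility-stabilized market models}, Ann. Appl. Probab. \textbf{21} (2011), 1180--1213; arXiv:0904.0656.

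\bibitem{S} N. Shimakura, \textit{Partial Differential Operators of Elliptic Type}, Transl. Math. Monographs 99, Amer. Math. Soc., 1992.

\bibitem{St} H.B. Stewart, \textit{Generation of analytic semigroups by strongly elliptic operators}, Trans. Amer. Math. Soc. \textbf{199} (1974), 141--162.

\bibitem{WY} J. Warren, M. Yor, \textit{The Brownian burglar: conditioning Brownian motion by its local time process}, S\'eminaire de Probabilit\'es XXXII, Lecture Notes in Math. 1686, Springer, 1998, 328--342.

\end{thebibliography}

\end{document}
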